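# Near-optimal density gaps for sampling and interpolation in the Bargmann–Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seip proved that sets of sampling for the Fock space have normalized lower density $d^->1$, and that sets of interpolation have $d^+<1$. We prove
$$d^-\ge 1+(1-2/e)A\qquad\text{and}\qquad 1/d^+\ge 1+(1-2/e)A,$$
where $A$ is the lower sampling bound or the lower Riesz bound, respectively. The inequalities hold for arbitrary sets, and the constant is within $0.36\%$ of the best possible. We also prove a quantitative density gap for Gabor systems with an arbitrary window, over an arbitrary set, in any dimension. It extends the classical Balian–Low theorem and the Nitzan–Olsen inequality from lattices to all sets.

## 1. Results

Let $F^2_\alpha$ be the space of entire functions with
$$\|f\|^2=\frac{\alpha}{\pi}\int_{\mathbb C}|f(z)|^2e^{-\alpha|z|^2}\,dx\,dy<\infty .$$
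For a discrete set $\Gamma\subset\mathbb C$, let $D^\pm(\Gamma)$ be its Beurling densities and put $d^\pm(\Gamma)=(\pi/\alpha)D^\pm(\Gamma)$.

The set $\Gamma$ is a *set of sampling* if there are $A,B>0$ with
$$A\|f\|^2\le\sum_{\lambda\in\Gamma}|f(\lambda)|^2e^{-\alpha|\lambda|^2}\le B\|f\|^2\qquad(f\in F_\alpha^2).$$
Let $A_s(\Gamma)$ be the largest such $A$.

It is a *set of interpolation* if $f(\lambda)e^{-\alpha|\lambda|^2/2}=a_\lambda$ can be solved in $F^2_\alpha$ for every $a\in\ell^2(\Gamma)$. By the closed graph theorem there is then an $A>0$ such that a solution with $A\|f\|^2\le\|a\|^2$ always exists. Let $A_i(\Gamma)$ be the largest such $A$.

### Previous results

Seip [1] proved that sampling forces $d^->1$ and that interpolation forces $d^+<1$. For uniformly discrete sets these conditions are also sufficient (Seip–Wallstén [1]; see also Lyubarskii [2]). The theorems were extended to general weights [3, 4], and the strict inequalities to several variables [5]. These results do not estimate the gap between $d^\pm$ and $1$.

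The best quantitative results I know are the following.

* Borichev, Gröchenig and Lyubarskii [6] proved $A_s\asymp d-1$ for square lattices as $d\downarrow1$. Luef and Wang [7] gave explicit frame bounds for lattices, involving the Dedekind eta function. Faulhuber, Gumber and Shafkulovska [8] conjectured exact asymptotics for the condition number of lattices near the critical density.
* Gröchenig, Romero and Speckbacher [9, Theorem 1.3] proved that frame bounds are Lipschitz under dilations. For arbitrary sets with $d^-\le2$, this gives $A_s\le C\operatorname{rel}(\Gamma)(d^--1)$. Here $C$ is unspecified and $\operatorname{rel}(\Gamma)$ is the largest number of points in a unit square.

### New results in the Fock space

Throughout, $\gamma=1-2/e=0.26424\ldots$

**Theorem 1.** *Let $\Gamma\subset\mathbb C$ be any discrete set.*

*(a) If $\Gamma$ is a set of sampling for $F^2_\alpha$, then $d^-(\Gamma)\ge1+\gamma A_s(\Gamma)$.*

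*(b) If $\Gamma$ is a set of interpolation for $F^2_\alpha$, then $d^+(\Gamma)\le(1+\gamma A_i(\Gamma))^{-1}$.*

The inequalities do not involve the separation of $\Gamma$, the number $\operatorname{rel}(\Gamma)$ or the upper bound $B$. The proof does not use Seip's theorems. The next result shows that $\gamma$ is nearly optimal.

**Theorem 2.** *Let $y=\operatorname{Im}\tau>0$ and let $\Lambda=\sqrt{\pi/(\alpha y)}\,(\mathbb Z+\tau\mathbb Z)$, so that $d^\pm(\Lambda)=1$. Then*
$$\lim_{\varepsilon\downarrow0}\frac{A_s((1+\varepsilon)^{-1/2}\Lambda)}{\varepsilon}=\lim_{\varepsilon\downarrow0}\frac{A_i((1+\varepsilon)^{1/2}\Lambda)}{\varepsilon}=C_\tau:=4\sqrt2\,\pi\,y^{3/2}|\eta(\tau)|^6,$$
*where $\eta$ is the Dedekind eta function.*

For the hexagonal lattice, $|\eta(e^{i\pi/3})|=0.800579\ldots$ and $C_\tau=3.7709\ldots$ Hence the optimal constant $\gamma_*$ in either part of Theorem 1 satisfies
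$$0.26424<\gamma_*<0.26519 .$$
I do not determine $\gamma_*$ exactly. It is natural to conjecture that the hexagonal lattice gives its value.

### Arbitrary windows

For $z=(x,\xi)\in\mathbb R^{2n}$ let $\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$, and let $\mathcal G(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. Through the Bargmann transform, Seip's inequalities say that Gaussian Gabor frames have $D^->1$ and Gaussian Gabor Riesz sequences have $D^+<1$.

For arbitrary sets $\Lambda$, these strict inequalities are known for windows in the Feichtinger algebra $M^1$ [10, 11, 12]. That algebra does not contain all windows with finite variance in time and frequency, which form the classical Balian–Low class. For that class, strictness is known for lattice frames; see [13, Theorem 1.1]. For Riesz bases over the integer lattice there are finer results: Gautam's $(p,q)$ theorem [14] and the tail estimate of Nitzan and Olsen [15], which Temur [16] extended to higher dimensions.

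We remove the lattice hypothesis and allow non-critical density. Put
$$T(R,L)=\int_{|t_1|>R}|g(t)|^2dt+\int_{|\xi_1|>L}|\hat g(\xi)|^2d\xi .$$

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. Let $g\in L^2(\mathbb R^n)$ and $\Lambda\subset\mathbb R^{2n}$. Suppose that either*

* *$\mathcal G(g,\Lambda)$ is a frame with bounds $A\le B$, and $D=D^-(\Lambda)$; or*
* *$\mathcal G(g,\Lambda)$ is a Riesz sequence with bounds $A\le B$, and $D=D^+(\Lambda)>0$.*

*Then, for all $R,L>0$ with $RL\ge1$,*
$$\Big|1-\frac1D\Big|+\frac{T(R,L)}{A}\ \ge\ \frac{c\,A}{B\,RL}.$$

Frame and Riesz bounds refer to squared norms. The case $\Lambda=\mathbb Z^2$ is the Nitzan–Olsen inequality. The example $g=1_{[0,1]}$, $\Lambda=\mathbb Z^2$, $R=1$ shows that the order $1/(RL)$ cannot be improved.

**Corollary 4.** *Let $1<p<\infty$ and $1/p+1/q=1$. Suppose $\int|t_1|^p|g|^2<\infty$ and $\int|\xi_1|^q|\hat g|^2<\infty$. Then every frame $\mathcal G(g,\Lambda)$ has $D^-(\Lambda)>1$, and every Riesz sequence $\mathcal G(g,\Lambda)$ has $D^+(\Lambda)<1$. In particular, $\mathcal G(g,\Lambda)$ is not a Riesz basis for any $\Lambda$.*

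*Proof.* The non-strict inequalities are classical and are reproved in Step 1 of Section 6. Since $T(x^{1/p},x^{1/q})=o(1/x)$ as $x\to\infty$, Theorem 3 excludes $D=1$. ∎

To my knowledge, the corollary is new for general $\Lambda$ even when $n=1$ and $p=q=2$.

### Notation

By dilation we take $\alpha=1$. Write $F=F_1^2$, $dm=dx\,dy/\pi$ and $d\mu=e^{-|z|^2}dm$. The functions $e_j=z^j/\sqrt{j!}$ form an orthonormal basis of $F$. The operators
$$W_\lambda f(z)=e^{\bar\lambda z-|\lambda|^2/2}f(z-\lambda)$$
are unitary, so $A_s$ and $A_i$ are translation invariant. With $k_\lambda=W_\lambda e_0$ we have
$$\langle f,k_\lambda\rangle=f(\lambda)e^{-|\lambda|^2/2},\qquad W_\lambda e_1=(z-\lambda)k_\lambda .$$
By duality, $A_i(\Gamma)$ is the largest $A$ such that $\|\sum c_\lambda k_\lambda\|^2\ge A\sum|c_\lambda|^2$ for all finitely supported $c$ on $\Gamma$.

Sets of sampling have $\operatorname{rel}(\Gamma)<\infty$, as one sees by testing the upper inequality on $k_z$. Sets of interpolation are uniformly discrete, by the lower Riesz inequality for two points.

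The trace norm and Hilbert–Schmidt norm of an operator are written $\|\cdot\|_1$ and $\|\cdot\|_2$.

## 2. An inequality at the zeros of a polynomial

Let $f$ be a nonzero polynomial and put $U=|f|^2e^{-|z|^2}$. Expanding $W_\lambda^{-1}f$ in the basis $(e_j)$ gives, for every $\kappa\ge0$,
$$\int\kappa(|z-\lambda|^2)\,U\,dm=\sum_{j\ge0}|\langle f,W_\lambda e_j\rangle|^2\int_0^\infty\kappa(t)\frac{t^je^{-t}}{j!}\,dt. \tag{1}$$

The first lemma says that, for the measure $U\,dm$, the unit discs around the zeros behave as if they were disjoint. Smearing point masses over discs is a device used by Berndtsson and Ortega-Cerdà [3], and earlier for Coulomb energies by Lieb and Narnhofer [17].

**Lemma 5.** *If $\lambda_1,\dots,\lambda_N$ are the zeros of $f$, counted with multiplicity, then*
$$\sum_i\int_{|z-\lambda_i|<1}U\,dm\le\int U\,dm .$$

*Proof.* We may assume that $f$ is monic. Let $\ell(t)=t-1$ for $0\le t\le1$ and $\ell(t)=\log t$ for $t\ge1$. Put
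$$v(z)=\sum_i\ell(|z-\lambda_i|^2)-|z|^2,\qquad \rho(z)=\#\{i:|z-\lambda_i|<1\}.$$
Then $v$ is $C^{1,1}$ and $\Delta v=4(\rho-1)$ almost everywhere.

Where $\rho=0$ we have $U=e^v$. Elsewhere $U\le e^v$ and $1-\rho\le0$. So $(1-\rho)U\ge(1-\rho)e^v$ everywhere. Since $e^v=U$ outside a compact set, we can integrate by parts:
$$\int(1-\rho)U\,dm\ge-\frac14\int e^v\Delta v\,dm=\frac14\int e^v|\nabla v|^2dm\ge0.\qquad∎$$

**Proposition 6.** *Let $f$ be a polynomial with $\|f\|=1$ that vanishes on a set $Z$. Put $B_j=\sum_{\lambda\in Z}|\langle f,W_\lambda e_j\rangle|^2$. Then $B_0=0$ and*
$$B_1+\dots+B_k\le k/\gamma\qquad(k\ge1). \tag{2}$$
*Consequently, for $0<q<1$,*
$$\sum_{j\ge0}q^jB_j\le\frac{q}{\gamma(1-q)}. \tag{3}$$

*Proof.* Clearly $B_0=0$. Since $\int_0^1te^{-t}dt=\gamma$, the case $k=1$ of (2) follows from Lemma 5 and (1).

Let $k\ge2$ and $s>0$, and let $\operatorname{Av}$ denote the average over the circle $|w|^2=s$. If $f(z)\ne0$, then Jensen's formula and $\log x\le x-1$ give
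$$\sum_{\lambda\in Z}\log^+\frac{s}{|z-\lambda|^2}-s\le\operatorname{Av}\log\frac{U(z+w)}{U(z)}\le\frac{\operatorname{Av}U(z+w)}{U(z)}-1 .$$
Multiply by $U(z)$ and integrate. The right side integrates to zero, so (1) yields
$$\sum_jB_j\int_0^\infty\log^+\frac st\cdot\frac{t^je^{-t}}{j!}\,dt\le s .$$
The $j$-th integral is nonnegative. It is also at least $\log s-\psi(j+1)$, where $\psi$ is the digamma function. Since $\psi$ is increasing, the choice $s=e^{1+\psi(k+1)}$ gives
$$B_1+\dots+B_k\le e^{1+\psi(k+1)}.$$
Note that $1/\gamma>3.78$. For $k=2$ we have $\psi(3)<1$, and $e^2<2/\gamma$. For $k\ge3$ we have $\psi(k+1)<\log(k+1)$, and $e(k+1)\le\frac{4e}{3}k<k/\gamma$. This proves (2).

Finally, (3) follows from (2) and the identity
$$\sum_jq^jB_j=(1-q)\sum_{k\ge1}q^k(B_1+\dots+B_k).\qquad∎$$

For finite $Z$, the polynomials vanishing on $Z$ are dense in $\{f\in F:f|_Z=0\}$: correct the Taylor polynomials of $f$ by Lagrange interpolation. Hence
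$$\sum_{\lambda\in Z}|\langle f,W_\lambda e_1\rangle|^2\le\gamma^{-1}\|f\|^2\qquad(f\in F,\ f|_Z=0). \tag{4}$$

## 3. Proof of Theorem 1(a)

Let $A=A_s(\Gamma)$ and fix $\beta>\max(1,d^-(\Gamma))$. We shall prove
$$\gamma A\le\beta-1. \tag{5}$$
Since $A>0$, letting $\beta$ decrease to $\max(1,d^-)$ then gives $d^-\ge1+\gamma A$.

**Transfer to a sparser set.** We use a tensor product argument, an idea that Bellissard [18] applied to spectral edges and that also appears in [9].

Put $q=1-1/\beta$ and $\Gamma'=\sqrt\beta\,\Gamma$. For a polynomial $f$ with $\|f\|=1$, let
$$H(z,w)=f(z/\sqrt\beta+\sqrt q\,w).$$
The Gaussian measure on $\mathbb C^2$ is unitarily invariant, so $\iint|H|^2d\mu\,d\mu=1$. Apply the sampling inequality to $H(\cdot,w)$ and integrate in $w$:
$$A\le\sum_{\lambda\in\Gamma}e^{-|\lambda|^2}\int|f(\lambda/\sqrt\beta+\sqrt q\,w)|^2d\mu(w).$$
Substitute $\zeta=\lambda/\sqrt\beta+\sqrt q\,w$ and use
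$$|\lambda|^2+|w|^2=|\zeta|^2+(q^{-1}-1)|\zeta-\sqrt\beta\,\lambda|^2 .$$
With $\kappa(t)=q^{-1}e^{-(1/q-1)t}$, this gives
$$A\le\sum_{\lambda\in\Gamma'}\int\kappa(|\zeta-\lambda|^2)\,U(\zeta)\,dm(\zeta). \tag{6}$$
By (1), the term indexed by $\lambda$ equals $\sum_jq^j|\langle f,W_\lambda e_j\rangle|^2$. Inequality (6) holds equally for every translate of $\Gamma'$.

**The test polynomial.** Since $d^-(\Gamma')=d^-(\Gamma)/\beta<1$, we can fix $\theta,\theta'$ with $d^-(\Gamma')<\theta<\theta'<1$. For arbitrarily large $r$, some translate $\Gamma_r$ of $\Gamma'$ has at most $\theta r^2$ points in $\{|z|<r\}$. Let $Z$ be the set of those points. Let $f$ be $\prod_{\lambda\in Z}(z-\lambda)$, normalized to have norm one, and apply (6) to $\Gamma_r$.

By (3), the points of $Z$ contribute at most $q/(\gamma(1-q))=(\beta-1)/\gamma$.

The other points contribute $\int K_rU\,dm$, where
$$K_r(\zeta)=\sum_{\lambda\in\Gamma_r,\ |\lambda|\ge r}\kappa(|\zeta-\lambda|^2).$$
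Since $\operatorname{rel}(\Gamma')<\infty$, the functions $K_r$ are uniformly bounded, and $\sup_{|\zeta|^2\le\theta'r^2}K_r(\zeta)\to0$. The probability density $t^je^{-t}/j!$ has mean and variance $j+1$, so Chebyshev's inequality gives
$$\int_{|\zeta|^2>\theta'r^2}U\,dm\le\max_{j\le\theta r^2}\int_{\theta'r^2}^\infty\frac{t^je^{-t}}{j!}\,dt\longrightarrow0 .$$
Thus $\int K_rU\,dm\to0$, and (5) follows. ∎

## 4. Proof of Theorem 1(b)

Let $A=A_i(\Gamma)$. Choose $r\to\infty$ and translates of $\Gamma$ whose intersections $Z$ with $\{|z|\le r\}$ have cardinality $N$ with $N/r^2\to d^+(\Gamma)$. Define $C,C_1:\mathbb C^Z\to F$ by
$$Cc=\sum c_\lambda k_\lambda,\qquad C_1c=\sum c_\lambda W_\lambda e_1 .$$
Then $G=C^*C\ge A$. Let $E$ be the orthogonal projection onto $\operatorname{Ran}C$, and let $Q=I-E$. The range of $Q$ consists of the functions vanishing on $Z$, so (4) says
$$\|C_1^*Q\|^2\le1/\gamma. \tag{7}$$

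**A trace identity.** This step is a finite-dimensional relative of Battle's commutator argument [19]. The columns $u_1,\dots,u_N$ of $CG^{-1/2}$ form an orthonormal basis of $\operatorname{Ran}C$. This space is invariant under $d/dz$, the adjoint of multiplication by $z$. Therefore
$$\sum_i\|E(zu_i)\|^2=\sum_{i,j}|\langle u_i,u_j'\rangle|^2=\sum_j\|u_j'\|^2 .$$
Since $\|zu\|^2=\|u'\|^2+\|u\|^2$, it follows that $\sum_i\|Q(zu_i)\|^2=N$. Also $Q(zk_\lambda)=QW_\lambda e_1$. Hence $\|QC_1G^{-1/2}\|_2^2=N$, and so
$$AN\le\|C_1^*Q\|_2^2. \tag{8}$$

**Counting dimensions.** Fix $\theta>1$. Let $\Pi$ be the projection onto the polynomials of degree less than $M=\lceil\theta r^2\rceil$. Comparing Taylor coefficients gives
$$\|(I-\Pi)h\|^2\le\theta^{-M}\|h(\sqrt\theta\,\cdot)\|^2 .$$
Direct computation gives
$$\|k_\lambda(\sqrt\theta\,\cdot)\|^2=e^{(\theta-1)|\lambda|^2},\qquad\|(W_\lambda e_1)(\sqrt\theta\,\cdot)\|^2=\big(\theta+(\theta-1)^2|\lambda|^2\big)e^{(\theta-1)|\lambda|^2}.$$
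Now $\theta\log\theta>\theta-1$ and $N=O(r^2)$. So $\|(I-\Pi)C\|_2$ and $\|(I-\Pi)C_1\|_2$ decay exponentially in $r^2$. The same holds for $\|(I-\Pi)E\|_2\le A^{-1/2}\|(I-\Pi)C\|_2$. Using $\|C_1\|\le\sqrt N$, we obtain
$$\|C_1^*Q(I-\Pi)\|_2=o(1),\qquad\|Q\Pi\|_2^2=M-\|E\Pi\|_2^2=M-N+o(1).$$
Together with (7) and (8), this gives
$$\sqrt{AN}\le\|C_1^*Q\|\,\|Q\Pi\|_2+o(1)\le\gamma^{-1/2}\big(M-N+o(1)\big)^{1/2}+o(1).$$
Divide by $r$ and let $r\to\infty$ to get $\gamma Ad^+\le\theta-d^+$. Then let $\theta\downarrow1$. ∎

## 5. Proof of Theorem 2

We use the duality principle of Ron and Shen [20]. For a lattice $\Gamma\subset\mathbb R^2$ of covolume $v$, the system $\mathcal G(g,\Gamma)$ is a frame with bounds $A,B$ if and only if $\mathcal G(g,v^{-1}\Gamma)$ is a Riesz sequence with bounds $vA,vB$. (A metaplectic transformation reduces any planar lattice to a square one.) In our notation,
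$$A_s((1+\varepsilon)^{-1/2}\Lambda)=(1+\varepsilon)A_\varepsilon,\qquad\text{where }A_\varepsilon=A_i((1+\varepsilon)^{1/2}\Lambda).$$
It remains to prove that $A_\varepsilon/\varepsilon\to C_\tau$.

**The symbol at critical density.** For $\lambda=\sqrt{\pi/y}\,(m+n\tau)$ put
$$s_\lambda=(-1)^{m+n+mn},\qquad\chi_\lambda(w)=e^{\bar\lambda w-\lambda\bar w}.$$
If $w=\sqrt{\pi/y}\,(u+v\tau)$ with $u,v$ real, then $\chi_\lambda(w)=e^{2\pi i(mv-nu)}$. So the $\chi_\lambda$ are the characters of $\mathbb C/\Lambda$. Let $\mathbb E$ denote the average over this torus. Define the periodic function
$$S(w)=\sqrt{2y}\,\Big|\sum_{j\in\mathbb Z+1/2}e^{\pi i(j+v)^2\tau+2\pi ij(u+1/2)}\Big|^2=\sqrt{2y}\,\big|\vartheta_1(\pi(u+v\tau)\mid\tau)\big|^2e^{-2\pi yv^2}.$$
It vanishes exactly on $\Lambda$. Jacobi's identity $\vartheta_1'(0\mid\tau)=2\eta(\tau)^3$ gives
$$S(w)=C_\tau|w|^2+O(|w|^3). \tag{9}$$
To find its Fourier coefficients, expand the square as a sum over $j,j'$. Integration in $u$ selects $j-j'=n$. The substitution $t=j'+v+n/2$ then gives
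$$\mathbb E(S\chi_\lambda)=s_\lambda\sqrt{2y}\,e^{-\pi yn^2/2}\int_{\mathbb R}e^{-2\pi yt^2+2\pi it(m+n\operatorname{Re}\tau)}dt=s_\lambda e^{-|\lambda|^2/2}. \tag{10}$$

For $a,b\in\mathbb C$ we have $\langle k_a,k_b\rangle=e^{-|a-b|^2/2+i\operatorname{Im}(\bar ab)}$. For $\lambda,\nu\in\Lambda$ we have $e^{i\operatorname{Im}(\bar\lambda\nu)}=s_\lambda s_\nu s_{\lambda-\nu}$. Hence
$$\langle k_{\sqrt{1+\varepsilon}\,\lambda},k_{\sqrt{1+\varepsilon}\,\nu}\rangle=s_\lambda s_\nu\,\mathbb E(S\chi_{\lambda-\nu})\,\langle k_{\sqrt\varepsilon\lambda},k_{\sqrt\varepsilon\nu}\rangle. \tag{11}$$

**Lower bound.** Let $c$ be finitely supported with $\|c\|=1$. Define $F$-valued functions on the torus by
$$\Phi=\sum c_\lambda s_\lambda\chi_\lambda\,k_{\sqrt\varepsilon\lambda},\qquad\Psi=\sum c_\lambda s_\lambda\chi_\lambda\,W_{\sqrt\varepsilon\lambda}e_1 ,$$
and let $p=\|\Phi\|^2$. Then $\mathbb Ep=\mathbb E\|\Psi\|^2=1$. By (11),
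$$x:=\Big\|\sum c_\lambda k_{\sqrt{1+\varepsilon}\,\lambda}\Big\|^2=\mathbb E(Sp). \tag{12}$$
Since $\langle k_a,W_be_1\rangle=(\bar a-\bar b)\langle k_a,k_b\rangle$, we have $\sqrt\varepsilon\,\partial_wp=\langle\Phi,\Psi\rangle$.

Fix $0<C'<C_\tau$. By (9), cutting off the function $w$ close to $0$ produces a smooth periodic function $Y$ with $Y(w)=w$ near $0$ and $|Y|^2\le S/C'$. Since $S>0$ off $\Lambda$, there is a constant $K$ with $|1-\partial_wY|\le KS$. Integration by parts and the Cauchy–Schwarz inequality give
$$\sqrt\varepsilon\,(1-Kx)\le\sqrt\varepsilon\,|\mathbb E(p\,\partial_wY)|=|\mathbb E(Y\langle\Phi,\Psi\rangle)|\le\sqrt{x/C'} .$$
For small $\varepsilon$ this forces $x\ge C'\varepsilon(1-KC'\varepsilon)^2$, uniformly in $c$. Hence $\liminf A_\varepsilon/\varepsilon\ge C_\tau$.

**Upper bound.** The lower Riesz inequality extends coordinatewise to coefficients in a Hilbert space. Apply it with the unit vectors $c_\lambda=s_\lambda k_{\sqrt\varepsilon\,\bar\lambda}$, for $\lambda$ in a finite set $Z\subset\Lambda$. By (10) and (11),
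$$A_\varepsilon\,\#Z\le\sum_{\lambda,\nu\in Z}s_{\lambda-\nu}\,e^{-(1/2+\varepsilon)|\lambda-\nu|^2}.$$
Let $Z$ run through large boxes. Using (10) and then (9), we get
$$A_\varepsilon\le\sum_{\lambda\in\Lambda}s_\lambda e^{-(1/2+\varepsilon)|\lambda|^2}=S(0)+\varepsilon\,\partial\bar\partial S(0)+O(\varepsilon^2)=C_\tau\varepsilon+O(\varepsilon^2).\qquad∎$$

*Remark.* By (12), the upper Riesz bound is at most $\max S$, with equality at $\varepsilon=0$. It is lower semicontinuous in $\varepsilon$, so it tends to $\max S$. The condition number is therefore asymptotic to $(\max S)/(C_\tau\varepsilon)$ for every lattice shape. This is an asymptotic of the kind conjectured in [8].

## 6. Proof of Theorem 3

In this section, $\lesssim$ denotes an inequality up to an absolute constant. The Zak transform is unavailable for general sets. We replace it by the winding number of almost commuting matrices, as in Exel and Loring [21].

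**Lemma 7.** *Let $D_1,D_2$ be commuting unitary $N\times N$ matrices, and let $X_i=D_i+Y_i+H_i$ with $\|Y_i\|\le1/100$. Suppose that $0<\theta\le1$ and*
$$X_1X_2-e^{i\theta}X_2X_1=J+J' .$$
*Then*
$$\theta N\lesssim\|H_1\|_2^2+\|H_2\|_2^2+\|J\|_1+\operatorname{rank}J' .$$

*Proof.* Remove from $H_i$ the part with singular values larger than $1/100$. This part has rank at most $10^4\|H_i\|_2^2$. We obtain matrices $X_i'$ with $\|X_i'-D_i\|\le1/50$ and
$$X_1'X_2'-e^{i\theta}X_2'X_1'=J+J'',\qquad\operatorname{rank}J''\lesssim\operatorname{rank}J'+\|H_1\|_2^2+\|H_2\|_2^2 .$$

For $0\le s\le1$ put $X_i(s)=D_i+s(X_i'-D_i)$ and
$$M(s)=X_1(s)X_2(s)\big(X_2(s)X_1(s)\big)^{-1}.$$
Both products $X_1(s)X_2(s)$ and $X_2(s)X_1(s)$ lie within $0.0404$ of the unitary $D_1D_2$. Hence $\|M(s)-I\|<1/10$.

Since $\det M(s)=1$, the continuous function $\operatorname{tr}\log M(s)$ takes values in $2\pi i\mathbb Z$. It vanishes at $s=0$, so it vanishes at $s=1$. Thus the eigenvalues $w_j$ of $M=M(1)$ satisfy $\sum_j\arg w_j=0$. They also satisfy $|\arg w_j-\theta|<\pi/2$. By Weyl's inequality,
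$$\theta N\le\sum_j|\arg w_j-\theta|\le\frac\pi2\sum_j|w_j-e^{i\theta}|\le\frac\pi2\|M-e^{i\theta}I\|_1 .$$

The matrix $M-e^{i\theta}I=(J+J'')(X_2'X_1')^{-1}$ has norm at most $3$. Split $\mathbb C^N$ into the kernel of $J''(X_2'X_1')^{-1}$ and its orthogonal complement. This gives $\|M-e^{i\theta}I\|_1\le2\|J\|_1+3\operatorname{rank}J''$. ∎

**Setup.** In both cases of the theorem, $g\neq0$ and the system has Bessel bound $B$. Testing this bound on the vectors $\pi(z)g$ shows that $\Lambda$ has a bounded number of points per unit cube.

Choose cubes $K$ with volume $|K|\to\infty$ such that $N=\#(\Lambda\cap K)$ satisfies $N/|K|\to D$. All limits below are taken along these cubes, with $g,\Lambda,R,L$ fixed.

For $h\in L^2$ define $C_h:\mathbb C^{\Lambda\cap K}\to L^2$ by $C_hc=\sum c_\lambda\pi(\lambda)h$. Put $C=C_g$ and $G=C^*C$. Let $P$ be the spectral projection of $G$ for $[A/2,\infty)$, and let $N'=\operatorname{rank}P$. Let $G^+$ be the inverse of $G$ on $\operatorname{Ran}P$, extended by zero. Put
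$$C^+=G^+C^*,\qquad E=CC^+,\qquad Q=I-E.$$
Then $C^+C=P$, $\|G^+\|\le2/A$ and $\|C^+\|^2\le2/A$. The operator $E$ is the spectral projection of $CC^*$ for $[A/2,\infty)$.

**Step 1: dimension count.** This is a version of the usual trace proof of the density theorem; compare [22]. Let $\varphi$ be a Gaussian of norm one, let $\varphi_z=\pi(z)\varphi$, and put
$$\Theta=\int_K\langle\cdot,\varphi_z\rangle\varphi_z\,dz .$$
The same integral over $\mathbb R^{2n}$ is the identity. So $0\le\Theta\le I$ and $\operatorname{tr}\Theta=|K|$. For each fixed $h\in L^2$,
$$\sum_{\lambda\in\Lambda\cap K}\|(I-\Theta)^{1/2}\pi(\lambda)h\|^2+\sum_{\lambda\in\Lambda\setminus K}\|\Theta^{1/2}\pi(\lambda)h\|^2=o(|K|). \tag{13}$$
Indeed, the left side equals
$$\int|\langle h,\varphi_z\rangle|^2\,\#\big(\Lambda\cap(K\,\triangle\,(K-z))\big)\,dz,$$
and dominated convergence applies after division by $|K|$.

Since $E\le(2/A)CC^*$, (13) gives $\operatorname{tr}((I-\Theta)E)=o(|K|)$. Therefore
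$$\operatorname{tr}(Q\Theta)=|K|-N'+o(|K|). \tag{14}$$
We claim that
$$\Delta:=(N-N')+\operatorname{tr}(Q\Theta)=|D-1|\,|K|+o(|K|). \tag{15}$$

For a Riesz sequence $N'=N$, and (14) gives both $D\le1$ and (15).

For a frame, let $\Sigma=\sum_{\lambda\in\Lambda\setminus K}\langle\cdot,\pi(\lambda)g\rangle\pi(\lambda)g$. From $CC^*+\Sigma\ge A$ and $QCC^*Q\le(A/2)Q$ we get $Q\Sigma Q\ge(A/2)Q$. By (13), $\|\Sigma^{1/2}\Theta^{1/2}\|_2=o(|K|^{1/2})$. It follows that
$$\|\Sigma^{1/2}E\|_2\le\|\Sigma^{1/2}\Theta\|_2+\sqrt B\,\|(I-\Theta)E\|_2=o(|K|^{1/2}).$$
Hence
$$\sqrt{A/2}\,\|Q\Theta^{1/2}\|_2\le\|\Sigma^{1/2}(I-E)\Theta^{1/2}\|_2=o(|K|^{1/2}).$$
So $\operatorname{tr}(Q\Theta)=o(|K|)$, and $N'=|K|+o(|K|)$ by (14). This gives $D\ge1$ and (15).

**Step 2: small shifts of the window.** We use smooth cutoffs as in [15]. Fix $\omega\in C_c^\infty(\mathbb R)$ with $0\le\omega\le1$ and $\omega=1$ on $[-1,1]$. Put
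$$\sigma=\|(\hat\omega)'\|_{L^1},\qquad\delta=\min\Big(\frac13,\frac1{200\sigma}\Big),\qquad a=\frac{\delta\sqrt{A/B}}{R},\qquad b=\frac{\delta\sqrt{A/B}}{L}.$$
Let $V_1$ be multiplication by $e^{2\pi iat_1}$, and let $V_2$ be translation by $b$ in the variable $t_1$. Then
$$V_1V_2=e^{i\theta}V_2V_1,\qquad\theta=2\pi ab=\frac{2\pi\delta^2A}{B\,RL}\le1 .$$

Time-frequency shifts commute up to a phase. So for each such shift $V$ there is a diagonal unitary matrix $D_V$ with $VC=C_{Vg}D_V$. In particular, $\|C_{Vg}\|=\|C\|\le\sqrt B$.

For each $V\in\{V_1^{\pm1},V_2^{\pm1}\}$ there is a decomposition, independent of $K$,
$$Vg-g=h_0+h_1,\qquad\|C_{h_0}\|\le\sqrt A/200,\qquad\|h_1\|^2\le4T, \tag{16}$$
where $T=T(R,L)$. For $V_1^{\pm1}$, take $h_0=\phi(t_1)g$ with $\phi(t)=(e^{\pm2\pi iat}-1)\,\omega(t/R)$. Then $|h_1|\le2|g|\,1_{|t_1|>R}$. The function $h_0$ is a superposition of modulations of $g$ with total weight
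$$\|\hat\phi\|_{L^1}=\|\hat\omega(\cdot\mp aR)-\hat\omega\|_{L^1}\le\sigma aR .$$
So $\|C_{h_0}\|\le\sigma aR\sqrt B\le\sqrt A/200$. For $V_2^{\pm1}$, use the same construction on the Fourier side with $b,L$ in place of $a,R$.

Thus
$$VC=(C+C_{h_0}+C_{h_1})D_V. \tag{17}$$
We have $\|QC\|_2^2=\|C(I-P)\|_2^2\le(A/2)(N-N')$ and $\|C_{h_1}\|_2^2\le4NT$. By (13),
$$\|QC_{h_0}\|_2\le\|Q\Theta\|_2\,\|C_{h_0}\|+\|(I-\Theta)C_{h_0}\|_2\le\sqrt{A\Delta}+o(|K|^{1/2}).$$
Therefore
$$\|QVC\|_2^2\lesssim A\Delta+NT+o(|K|)\qquad(V=V_1^{\pm1},V_2^{\pm1}). \tag{18}$$

**Step 3: the winding obstruction.** Let $D_i=D_{V_i}$. These matrices are diagonal, so they commute. Put
$$X_i=C^+V_iC+(I-P)D_i .$$
By (17), $X_i=D_i+Y_i+H_i$, where $Y_i=C^+C_{h_0}D_i$ and $H_i=C^+C_{h_1}D_i$, with $h_0,h_1$ taken for $V_i$. By (16),
$$\|Y_i\|\le1/100,\qquad\|H_i\|_2^2\le8NT/A .$$
Since $CC^+=I-Q$ and $V_1V_2=e^{i\theta}V_2V_1$, we have $X_1X_2-e^{i\theta}X_2X_1=J+J'$ with
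$$J=-C^+\big(V_1QV_2-e^{i\theta}V_2QV_1\big)C .$$
Here $J'$ is a sum of six terms, each containing the factor $I-P$. Hence $\operatorname{rank}J'\le6(N-N')\le6\Delta$.

Moreover,
$$C^+V_iQV_jC=G^+\,(QV_i^{-1}C)^*\,(QV_jC),$$
so (18) gives $\|J\|_1\lesssim\Delta+NT/A+o(|K|)$. Lemma 7 now yields
$$\theta N\lesssim\Delta+NT/A+o(|K|).$$
Divide by $N$, pass to the limit and use (15):
$$\frac{2\pi\delta^2A}{B\,RL}\lesssim\frac{|D-1|}{D}+\frac{T(R,L)}{A}.$$
This proves Theorem 3. ∎
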